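\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tb}{\mathsf{t}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\qd}[1]{\langle #1\rangle}

\title{Computing the HOMFLY-PT polynomial in time factorial in the treewidth,
and a matching conditional lower bound for braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

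\begin{document}
\maketitle

\begin{abstract}
Maria and Queffelec compute the HOMFLY-PT polynomial of a closed braid with $n$ strands and $N$ crossings in time $n!\poly(N)$, storing $n!$ polynomials. For a general link diagram of treewidth $k$, Burton's algorithm takes time $(2k)!^4\poly(N)$.

We reduce the storage for braids to $O(\sqrt{n!})$ polynomials, with fewer operations. We then obtain time $k!\poly(N)$ for every diagram given with a tree decomposition of width $k$. Finally, we show that the factorial is conditionally optimal, already for knots given as closed braids. Time $(n!)^{1-\epsilon}\poly(N)$ would give an exponential speedup over exhaustive search for the satisfiability of arbitrary Boolean formulas. Even time $2^{-n^{0.76}}\,n!\poly(N)$ would prove that $\mathbf{NEXP}$ is not contained in non-uniform $\mathbf{NC}^1$.
\end{abstract}

\section{Introduction}

The \emph{HOMFLY-PT polynomial}~\cite{HOMFLY,PT} assigns to an oriented link $L$ an element $P(L)$ of $\Z[a^{\pm1},z^{\pm1}]$. It is determined by the skein relation
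\[
aP(L_+)-a^{-1}P(L_-)=zP(L_0)
\]
and by its value $\delta=(a-a^{-1})/z$ on the unknot. It is \textbf{\#P}-hard to compute~\cite{JVW}. One therefore looks for algorithms that are polynomial in the number $N$ of crossings, with the rest of the cost confined to a parameter of the input.

Two parameters have been used. The first is the number $n$ of strands of a braid whose closure is $L$. Following Morton and Short~\cite{MS}, Maria and Queffelec~\cite{MQ} expand the braid in the standard basis of the Hecke algebra and take a trace. This costs $O(n!\,(n\log n)\,N)$ operations and $O(n!\,N)$ algebraic operations, and stores $n!+O(1)$ Laurent polynomials. The second is the \emph{treewidth} $k$ of the $4$-valent graph of a diagram. It is the more general parameter: a closed $n$-braid can be drawn with treewidth at most $n+O(1)$ (Lemma~\ref{lem:brick}), while connected sums of trefoils have bounded treewidth and unbounded braid index. For this parameter, the bound of Burton~\cite{Burton}, in the form quoted in~\cite{MQ}, is $(2k)!^4\poly(N)$, which exceeds $(k!)^8$.

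\subparagraph*{Our results.}
We replace the standard basis of the Hecke algebra by bases of paths of Young diagrams. For braids, this removes the factor $n\log n$ from the bound of~\cite{MQ} and takes the square root of the storage.

\begin{theorem}[see Section~\ref{sec:braids}]\label{thm:braids}
The HOMFLY-PT polynomial of a closed braid with $n$ strands and $N$ crossings can be computed in $O(n!\,N)$ operations, algebraic ones included, storing $O(\sqrt{n!})$ polynomials of degree at most $2N$ and $O(n\sqrt{n!})$ indices.
\end{theorem}

Our main algorithm extends the factorial running time from braids to all diagrams. Here and below, \emph{time} means deterministic bit complexity.

\begin{theorem}[see Section~\ref{sec:tw}]\label{thm:tw}
Given a link diagram with $N$ crossings and a tree decomposition of width $k$, the HOMFLY-PT polynomial can be computed in time $k!\poly(N)$. If no decomposition is given, it can be computed in time $(k!)^{1.19}\poly(N)$, where $k$ is the treewidth of the diagram.
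\end{theorem}

Theorem~\ref{thm:braids} suggests that the time might also drop to about $\sqrt{n!}$. Our last result is an obstruction to this, and to much smaller gains.

\begin{theorem}[see Section~\ref{sec:lower}]\label{thm:lower}
Suppose that the HOMFLY-PT polynomial of a knot, given as a closed braid with $n$ strands and $N$ crossings, can be computed in time $F(n)\poly(N)$.
\begin{enumerate}[(i)]
\item If $F(n)=(n!)^{1-\epsilon}$ with $0<\epsilon<1$, then for some $\epsilon'>0$ the satisfying assignments of any Boolean formula $\varphi$ in $\nu$ variables can be counted in time $2^{(1-\epsilon')\nu}\poly(|\varphi|)$.
\item If $F(n)=n!/2^{n^c}$ with $3/4<c\le1$, then those of polynomial-size formulas can be counted in time $O(2^{\nu-\nu^{3/4}})$, and $\mathbf{NEXP}$ is not contained in non-uniform $\mathbf{NC}^1$.
\item If $F(n)=(n!)^{o(1)}$, with an effective $o(1)$, then $\mathbf{FPT}=\mathbf{W[1]}$.
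\end{enumerate}
The same holds if $n$ is instead the width of a tree decomposition given with a knot diagram.
\end{theorem}

We do not use the Exponential Time Hypothesis or its strong form for clauses of bounded width, whose refutations were announced in October 2026 (see~\cite{Gaspers}). The conclusion of~(i) contradicts the weaker hypothesis that CNF-SAT with clauses of \emph{unbounded} width has no $2^{(1-\epsilon')\nu}\poly(|\varphi|)$ algorithm, which remains open~\cite{MIT,Kundu}. Under this hypothesis, or merely its version for arbitrary formulas, the optimal exponent of the factorial is exactly $1$ for both parameters. We do not know whether a superpolynomial saving smaller than those in~(ii) is possible, or whether the exponent $1.19$ can be lowered to $1$. The algorithms have not been implemented.

\subparagraph*{Comparison with the literature.}
Theorem~\ref{thm:braids} is a complexity analysis of the classical character expansion of the HOMFLY-PT polynomial~\cite{Jones,Wenzl}, which has been used for explicit calculations, for instance in~\cite{MMM}.

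Theorem~\ref{thm:tw} follows the plan of Maria~\cite{Maria}, who computes Reshetikhin--Turaev invariants by gluing disks along a carving of the diagram; see also~\cite{Li}. Those algorithms are singly exponential for a fixed quantum group. The HOMFLY-PT polynomial requires $\mathfrak{gl}_m$ for unbounded $m$, so we need tables whose size is bounded independently of $m$. The path bases that provide them are classical~\cite{Wenzl,KM,Turaev}. Our contribution is to glue in these bases, and to bound the cost of a gluing by a single factorial of the treewidth.

We know of no earlier superexponential lower bound for this problem. The proof of Theorem~\ref{thm:lower} borrows the simulation of formulas by commutators from Barrington~\cite{Barrington} and Ben-Or and Cleve~\cite{BC}. We carry it out with pure braids, as in the theory of finite type invariants~\cite{Stanford}, using Marin's description of the Lie algebra generated by transpositions~\cite{Marin}. The sum of squares in Lemma~\ref{lem:count} is a version of the degeneration of iterated matrix multiplication to a diagonal tensor, due to Strassen~\cite{Strassen} for three matrices and to Vrana and Christandl~\cite{VC} in general.

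\section{Preliminaries}

Logarithms are in base $2$. A component without crossings only contributes a factor $\delta$, so we assume that there is none. In particular $n\le 2N$ for braids.

\subsection{Hecke algebra and Markov trace}

Let $\Sigma_n$ be the symmetric group, with generators $s_j=(j\ j{+}1)$, and let $B_n$ be the braid group, with generators $\sigma_j$. The \emph{Hecke algebra} $\He_n$ is the quotient of $\Q[z][B_n]$ in which the images $T_j$ of the $\sigma_j$ satisfy $T_j^2=1+zT_j$. It is free over $\Q[z]$, and $\He_n/z\He_n=\Q[\Sigma_n]$. We write $\psi\colon B_n\to\He_n$ for the natural map. With $z=q-q^{-1}$, this is the algebra of~\cite{MQ} up to a rescaling of the generators.

The \emph{Markov trace} $\tr\colon\He_n\to\Q[z,\zeta]$ is the $\Q[z]$-linear trace with $\tr(1)=1$ and $\tr(xT_j)=\zeta\tr(x)$ for $x\in\He_j$. Modulo $z$, it sends a permutation $w$ with $\cyc(w)$ cycles to $\zeta^{n-\cyc(w)}$. If $b\in B_n$ has exponent sum $e$ and closure $\widehat b$, then~\cite{Jones}
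\begin{equation}\label{eq:markov}
P(\widehat b)=a^{-e}\delta^n\,\tr(\psi(b))\big|_{\zeta=a/\delta}.
\end{equation}
If $\tr(\psi(b))=\sum_{j<n}p_j(z)\zeta^j$, this reads $a^{e-n}P(\widehat b)=\sum_jp_j(z)z^{j-n}(1-a^{-2})^{n-j}$. Hence $\tr(\psi(b))$ is recovered from $P(\widehat b)$ in polynomial time.

\subsection{Tableaux and seminormal form}

The \emph{content} of the box in row $i$ and column $j$ of a partition is $j-i$. A partition is determined by the multiset of its contents. A \emph{standard tableau} $\tb$ of shape $\lambda\vdash n$ is a path of partitions from $\emptyset$ to $\lambda$ that adds one box at each step. It is determined by the contents $c_1,\dots,c_n$ of the successive boxes. The number $d_\lambda$ of these tableaux satisfies $\sum_{\lambda\vdash n}d_\lambda^2=n!$, and there are $2^{O(\sqrt n)}$ partitions of $n$.

Put $z=q-q^{-1}$ and $[\rho]=(q^\rho-q^{-\rho})/z$. Over $\Q(q)$, the algebra $\He_n$ is split semisimple. Its simple modules $S^\lambda$ have bases $(v_\tb)$, indexed by the standard tableaux of shape $\lambda$, in which
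\begin{equation}\label{eq:semi}
T_jv_\tb=\frac{q^{\rho}}{[\rho]}\,v_\tb+\frac{[\rho+1]}{[\rho]}\,v_{s_j\tb},
\qquad \rho=c_{j+1}-c_j\neq0 .
\end{equation}
Here $s_j\tb$ adds the boxes $j$ and $j+1$ in the opposite order. It is standard exactly when $|\rho|\ge2$, and otherwise the second term is omitted. At $q=1$ the same formula gives the simple $\Q[\Sigma_n]$-modules, also written $S^\lambda$, and the Jucys--Murphy element $X_j=\sum_{i<j}(i\ j)$ acts on $v_\tb$ by $c_j$. These are the seminormal forms of Young and Hoefsmit; see~\cite{Ram}. The coefficient of a permutation $w$ in $f\in\Q[\Sigma_n]$ is
\begin{equation}\label{eq:fourier}
f[w]=\frac1{n!}\sum_{\lambda\vdash n}d_\lambda\Tr(w^{-1}f\mid S^\lambda).
\end{equation}

\subsection{Tree decompositions and carvings}

A \emph{tree decomposition} of a graph assigns a bag of vertices to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its \emph{width} is the largest size of a bag, minus one. We assume that the tree has polynomial size.

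A \emph{carving} is a tree whose leaves are the vertices of the graph and whose inner nodes have degree $3$. Each tree edge splits the vertices into two \emph{sides}, and each inner node splits them into three \emph{parts}. The \emph{load} of an inner node is the number of edges of the graph that join different parts. In a \emph{bond carving}, every side induces a connected subgraph. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:carving}
Let $G$ be a loopless, $2$-connected, $4$-regular multigraph with at least three vertices. From a tree decomposition of width $k$, one can compute in polynomial time a bond carving of $G$ whose loads are at most $2k+4$.
\end{lemma}

\begin{lemma}\label{lem:brick}
From a braid word with $n$ strands and $N$ crossings, one can compute in polynomial time a diagram of its closure with $O(nN)$ crossings and a tree decomposition of width at most $n+O(1)$.
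\end{lemma}

\section{Computing the HOMFLY-PT polynomial of a closed braid}\label{sec:braids}

Let $c(x)$ and $h(x)$ be the content and the hook length of a box $x$. Ocneanu's weight formula~\cite{Jones,Wenzl} states that
\begin{equation}\label{eq:weights}
P(\widehat b)=a^{-e}\sum_{\lambda\vdash n}W_\lambda\Tr(\psi(b)\mid S^\lambda),
\qquad
W_\lambda=\prod_{x\in\lambda}\frac{aq^{c(x)}-a^{-1}q^{-c(x)}}{q^{h(x)}-q^{-h(x)}} .
\end{equation}
We evaluate each trace one diagonal entry at a time, and handle the denominators by working with truncated power series.

\begin{proof}[Proof of Theorem~\ref{thm:braids}]
By~\eqref{eq:semi}, each non-zero entry of $qT_j$ is a binomial in $\Z[q]$ divided by $1-q^{2|\rho|}$, and $qT_j^{-1}=qT_j+1-q^2$. So the entries of $qT_j^{\pm1}$ lie in $\Z[[q]]$, and they are $O(q^2)$ as $q\to\infty$. The sum of the hook lengths is $\sum_{(i,j)\in\lambda}(i+j-1)\ge n+\sum_x|c(x)|$. Hence $z^nW_\lambda$ lies in $\Z[a^{\pm1}][[q]]$ and is bounded as $q\to\infty$. By~\eqref{eq:markov}, $q^Nz^nP(\widehat b)$ is a Laurent polynomial in $q$. By~\eqref{eq:weights} and these estimates, it is a polynomial in $q$ of degree at most $2N$.

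We may therefore compute modulo $q^{2N+1}$. The algebraic operations needed are additions, subtractions, shifts, and divisions by $1-q^j$. Each takes $O(N)$ integer additions.

Treat the partitions $\lambda\vdash n$ one after the other. First tabulate $\rho$ and the index of $s_j\tb$ for all $j$ and all $\tb$ of shape $\lambda$. Then, for each $\tb$, apply the $N$ matrices $qT_j^{\pm1}$ of the braid word to $v_\tb$, in place, and add the coordinate of $v_\tb$ to a running sum. Each matrix costs $O(d_\lambda)$ operations. Finally, multiply the sum by $z^nW_\lambda$, in $O(n^2)$ operations, and add it to the output.

The total cost is
\[
\sum_{\lambda\vdash n}\big(O(d_\lambda^2N)+d_\lambda\poly(n)\big)=O(n!\,N),
\]
because $\sum_\lambda d_\lambda\le2^{O(\sqrt n)}\sqrt{n!}$. At any moment we hold $d_\lambda+O(n)$ polynomials in $q$ and $O(nd_\lambda)$ indices, and $d_\lambda\le\sqrt{n!}$.
\end{proof}

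\section{Computing the HOMFLY-PT polynomial from a tree decomposition}\label{sec:tw}

We fix an integer $m$ with $2\le m=O(N)$ and compute $P$ at $a=q^m$. The full polynomial will follow by interpolation. We use three standard facts on $U_q(\mathfrak{gl}_m)$~\cite{Jimbo,RT,Turaev}.
\begin{enumerate}[(Q1)]
\item Its finite-dimensional modules of type $1$ form a split semisimple ribbon category over $\Q(q)$. The simple objects $V_\lambda$ are indexed by the \emph{weights}, that is, the non-increasing vectors $\lambda\in\Z^m$. Their quantum dimensions are
\[
\qd\lambda=\prod_{i<j}\frac{[\lambda_i-\lambda_j+j-i]}{[j-i]}.
\]
If $V_+$ is the vector representation and $V_-$ its dual, then $V_\lambda\otimes V_\pm$ is the sum, without multiplicity, of the $V_{\lambda\pm e_i}$ for which $\lambda\pm e_i$ is a weight.
\item If $\lambda\vdash r$ has at most $m$ rows, the braiding makes $\Hom(V_\lambda,V_+^{\otimes r})$ an $\He_r$-module isomorphic to $S^\lambda$.
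\item The Reshetikhin--Turaev functor of $V_+$, multiplied by $q^{-m\cdot\mathrm{writhe}}$, is an isotopy invariant $\Phi$ of oriented tangles. Its value on a link is $P$ at $a=q^m$, $z=q-q^{-1}$.
\end{enumerate}

\subsection{Data structure and initialization}

Let $o=(4N+4,\dots,4N+4)$, so that $V_o$ is one-dimensional. For a word $w=w_1\cdots w_\ell$ of signs, put $V_w=V_{w_1}\otimes\dots\otimes V_{w_\ell}$. A \emph{$w$-path} is a sequence of weights $o=\lambda^0,\lambda^1,\dots,\lambda^\ell$ whose $j$-th step adds a box if $w_j=+$ and removes one if $w_j=-$. It is \emph{closed} if $\lambda^\ell=o$. Our words have length at most $4N+4$, so all these weights are partitions.

For each step from $\lambda$ to $\mu=\lambda\pm e_i$, choose an embedding $\iota_{\lambda\mu}\colon V_\mu\to V_\lambda\otimes V_\pm$. Composing these embeddings along a $w$-path $p$ that ends at $\lambda$ gives a vector $v_p\in\Hom(V_\lambda,V_o\otimes V_w)$. By~(Q1), these vectors form a basis.

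Consider a tangle diagram $X$ in a disk, with a base point on the boundary. Reading its $2r$ ends from the base point gives a word $w$ with $r$ signs of each kind, and we view $X$ as a tangle from the empty word to $w$. The \emph{table} of $X$ lists the coordinates $X(p)$ of $\id_{V_o}\otimes\Phi(X)$ in the basis of closed $w$-paths. By~(Q2), its size is
\begin{equation}\label{eq:size}
\dim\Hom(V_o,V_o\otimes V_w)=\dim\End(V_+^{\otimes r})\le r!.
\end{equation}
A weight on such a path is described by two partitions of total size at most $2r$, so only $2^{O(\sqrt r)}$ weights occur. After removing the dead ends of the layered graph that they form, we can list the closed paths in time $r!\poly(N)$.

\begin{lemma}\label{lem:local}
The embeddings can be chosen so that elementary tangles act on paths as follows.
\begin{enumerate}[(a)]
\item A crossing of sign $\pm$ between two upward strands at positions $j,j+1$ acts as $q^{\mp m}T_j^{\pm1}$, where $T_j$ is given by~\eqref{eq:semi} for the two boxes added at these steps.
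\item A cup at a weight $\lambda$ of the path inserts the sum of all detours $(\lambda,\mu,\lambda)$ allowed by its orientation. The coefficient is $1$ if $\mu\supset\lambda$, and $\qd\mu/\qd\lambda$ if $\mu\subset\lambda$.
\item A cap gives zero unless its two steps form a detour $(\lambda,\mu,\lambda)$, which it then removes. The coefficient is $\qd\mu/\qd\lambda$ if $\mu\supset\lambda$, and $1$ if $\mu\subset\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism at positions $j,j+1$ commutes with the embeddings of the earlier steps. So it suffices to consider the steps concerned, starting from an arbitrary partition.

We choose the $\iota_{\lambda\mu}$ with $\mu\supset\lambda$ by induction on $r=|\mu|$, so that the vectors of $\Hom(V_\mu,V_+^{\otimes r})$ defined by standard tableaux satisfy~\eqref{eq:semi}. Fix an isomorphism $\theta\colon S^\mu\to\Hom(V_\mu,V_+^{\otimes r})$. As an $\He_{r-1}$-module, $S^\mu$ is the sum of the pairwise non-isomorphic $S^\lambda$, where $\lambda$ is the shape before the last box. For any choice of $\iota_{\lambda\mu}$, the map $v_\tb\mapsto(v_\tb\otimes\id)\iota_{\lambda\mu}$ on $S^\lambda$ is non-zero, and it is $\He_{r-1}$-linear by induction. By Schur's lemma, we can rescale $\iota_{\lambda\mu}$ to make it the restriction of $\theta$. Any two consecutive additions of boxes are the last two steps of a standard tableau, so this proves~(a).

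For $\mu\supset\lambda$, write $\iota=\iota_{\lambda\mu}$, and let $\pi\colon V_\lambda\otimes V_+\to V_\mu$ be the morphism with $\pi\iota=\id$. Define
\[
\iota_{\mu\lambda}=(\pi\otimes\id)(\id\otimes\mathrm{cup})\colon V_\lambda\to V_\mu\otimes V_-,
\qquad
\pi'=\frac{\qd\lambda}{\qd\mu}(\id\otimes\mathrm{cap})(\iota\otimes\id)\colon V_\mu\otimes V_-\to V_\lambda .
\]
The idempotents $\iota\pi$ sum over $\mu$ to the identity of $V_\lambda\otimes V_+$. This gives the cup coefficient $1$ for the detour $(\lambda,\mu,\lambda)$. The cap on this detour is the partial trace of $\iota\pi$. It is a scalar endomorphism of $V_\lambda$ of quantum trace $\qd\mu$, hence it equals $\qd\mu/\qd\lambda$. In particular $\pi'\iota_{\mu\lambda}=\id$, so $\pi'$ is the projection associated with $\iota_{\mu\lambda}$. For the detour $(\mu,\lambda,\mu)$, the zigzag identities give
\[
(\id\otimes\mathrm{cap})(\iota_{\mu\lambda}\otimes\id)\,\iota=\pi\iota=\id,
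\qquad
\pi\,(\pi'\otimes\id)(\id\otimes\mathrm{cup})=\frac{\qd\lambda}{\qd\mu}\id .
\]
These are the two remaining coefficients.
\end{proof}

A crossing with any orientations is an upward crossing composed with at most two cups and two caps. Attaching it to a tangle with $2r$ ends thus involves tables of size at most $(r+2)!$, and costs $r!\poly(N)$ arithmetic operations. In particular, we obtain the table of a single crossing by attaching it to two cups.

\subsection{Inductive step}

We need to move base points and to glue disks. Moving the base point past the first end leads that end around the bottom of the tangle, to the last position. Lifting this arc over the tangle and removing a curl shows that the result is isotopic to $X$ followed by $2r-1$ crossings, in which the first strand passes over all the others. So any change of base point costs $r!\poly(N)$ arithmetic operations.

\begin{lemma}\label{lem:glue}
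Let $X_3$ be obtained by gluing $X_1$ and $X_2$ along a boundary arc, and let $X_i$ have $2r_i$ ends. Let $h=O(N)$ be an integer. The table of $X_3$ is computed from those of $X_1$ and $X_2$
\begin{enumerate}[(a)]
\item in $h!\poly(N)$ arithmetic operations, if $r_1+r_2+r_3\le2h$;
\item in $(h!)^{1.19}\poly(N)$ arithmetic operations, if $r_1,r_2,r_3\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the base points so that the words of $X_1,X_2,X_3$ are $uw$, $w^*u'$ and $uu'$, where $w^*$ is $w$ reversed with opposite signs. Then $r_1+r_2+r_3=|u|+|w|+|u'|\ge2r_i$ for each $i$. So $r_i\le h$ in both cases, and these moves are within the bounds.

The tangle $X_3$ is the juxtaposition of $X_1$ and $X_2$, followed by nested caps on $ww^*$. The juxtaposition has coordinate $X_1(p)X_2(p')$ on the concatenation of two closed paths $p,p'$, and zero elsewhere. Lemma~\ref{lem:local}(c) therefore gives
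\begin{equation}\label{eq:glue}
X_3(p_1p_3)=\sum_{p_2}X_1(p_1p_2)\,C(p_2)\,X_2(\overline{p_2}\,p_3).
\end{equation}
Here $p_1$ follows $u$ from $o$ to some weight $\lambda$, while $p_2$ and $p_3$ follow $w$ and $u'$ from $\lambda$ to $o$. The path $\overline{p_2}$ is the reverse of $p_2$, and $C(p_2)$ is the product of the cap coefficients.

For each $\lambda$, let $\alpha_\lambda,\beta_\lambda,\gamma_\lambda$ count the paths $p_1,p_2,p_3$. Then~\eqref{eq:glue} is the product of an $\alpha_\lambda\times\beta_\lambda$ matrix and a $\beta_\lambda\times\gamma_\lambda$ matrix. By~\eqref{eq:size},
\[
\sum_\lambda\alpha_\lambda\beta_\lambda\le r_1!,\qquad
\sum_\lambda\beta_\lambda\gamma_\lambda\le r_2!,\qquad
\sum_\lambda\alpha_\lambda\gamma_\lambda\le r_3! .
\]

(a) By Cauchy--Schwarz, the number of multiplications in the naive products is
\[
\sum_\lambda\alpha_\lambda\beta_\lambda\gamma_\lambda
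\le\sqrt{r_3!}\sum_\lambda\sqrt{\alpha_\lambda\beta_\lambda}\sqrt{\beta_\lambda\gamma_\lambda}
\le\sqrt{r_1!\,r_2!\,r_3!}.
\]
While the smallest $r_i$ is positive, one of the other two is less than $h$. Moving a unit from the former to the latter does not decrease the product of the factorials. Hence $r_1!\,r_2!\,r_3!\le(h!)^2$.

(b) Square matrices of order $d$ can be multiplied in $O(d^{2.38})$ operations~\cite{CW}. By cutting into square blocks, a product with dimensions $d_1\le d_2\le d_3$ costs $O(d_1^{0.38}d_2d_3)$. Here $d_1\le\sqrt{h!}$, and the products $d_2d_3$ sum over $\lambda$ to at most $3\,h!$.
\end{proof}

\subsection{Complexity and correctness}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $G$ be the graph of the diagram, drawn on the sphere. If $G$ is disconnected, then $P$ is the product over its components. If $G$ is connected, a loop is a curl and can be removed. A cut vertex is a nugatory crossing. It exhibits the link as a connected sum of two smaller diagrams, and $P(L_1\#L_2)=P(L_1)P(L_2)/\delta$. The graphs of all these smaller diagrams are minors of $G$, and inherit tree decompositions of width at most $k$. We may thus assume that $G$ satisfies the hypotheses of Lemma~\ref{lem:carving}, and take the bond carving that it provides.

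For each side, the edges leaving it are dual to a simple cycle. This cycle bounds a disk containing exactly the crossings of that side. At an inner node, the three cycles pairwise share an edge. Their union is a $2$-connected plane graph with three faces, that is, a theta graph. So any two of the three disks meet along an arc, and the load of the node is the number $r_1+r_2+r_3$ of Lemma~\ref{lem:glue}.

Root the carving at a leaf, and compute the tables from the other leaves towards the root, using Lemma~\ref{lem:glue}(a) with $h=k+2$. Glue the last crossing by~\eqref{eq:glue}, with $u$ and $u'$ empty. By~(Q3), the result is $P$ at $a=q^m$. As $k<N$, we have used $k!\poly(N)$ arithmetic operations.

The exponents of $a$ and $z$ in $P$ are $O(N)$ in absolute value, by the skein expansion~\cite{Kauffman}. We run the algorithm over $\Q$ for $O(N)$ integers $q\ge2$ and, for each of them, $O(N)$ values of $m$. We then interpolate, first in $a$ and then in $z$. In each run, the coefficients of Lemma~\ref{lem:local} are rationals with $\poly(N)$ bits, and they have a common denominator with $\poly(N)$ bits. Each tangle that occurs is built from $\poly(N)$ elementary tangles. Its entries are therefore sums of $2^{\poly(N)}$ products of $\poly(N)$ such coefficients, and have $\poly(N)$ bits. This proves the first statement.

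For the second, Lemma~\ref{lem:carving} shows that $G$ has a carving in which at most $2k+4$ edges leave each side. For a $2$-connected planar graph, Seymour and Thomas~\cite{ST} compute in polynomial time a bond carving in which the largest number of edges leaving a side is minimal among all carvings. We use this carving and Lemma~\ref{lem:glue}(b), again with $h=k+2$.
\end{proof}

\section{Proving the lower bounds}\label{sec:lower}

An \emph{expression} over $\Sigma_n$ is built with $+$ and $\times$ from rational constants and the generators $s_j$. Its \emph{size} is its length, with constants written in binary, and its value lies in $\Q[\Sigma_n]$.

The reduction has three steps. We first show that the coefficient $f[1]$ of any expression $f$ can be read from the polynomial of one knot. We then give short expressions that act on about $\frac12\log n!$ bits stored in a module $S^\lambda$. Finally, we show that a trace over these bits can sum over twice as many Boolean variables.

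\subsection{From expressions to knots}

For $r\ge1$, we say that a braid $b$ has \emph{symbol $y\in\Q[\Sigma_n]$ in order $r$} if $\psi(b)=1+z^rY$ with $Y\equiv y$ modulo $z$. Such a braid is pure. The following rules hold.
\begin{itemize}
\item The braid $\sigma_j^2$ has symbol $s_j$ in order $1$.
\item In a fixed order, the symbol of a product is the sum of the symbols, and the symbol of an inverse is the opposite.
\item Conjugating by a braid conjugates the symbol by its permutation.
\item If $b,b'$ have symbols $y,y'$ in orders $r,r'$, then $bb'b^{-1}b'^{-1}$ has symbol $[y,y']=yy'-y'y$ in order $r+r'$. Indeed, $bb'b^{-1}b'^{-1}-1=(bb'-b'b)b^{-1}b'^{-1}$.
\end{itemize}

Extend $w^*=w^{-1}$ and $\varepsilon(w)=\operatorname{sgn}(w)w$ linearly to $\Q[\Sigma_n]=\bigoplus_\lambda\End(S^\lambda)$. The anti-automorphism $*$ acts on each block as the adjoint for an invariant scalar product. The automorphism $\varepsilon$ commutes with $*$ and exchanges the blocks of conjugate partitions.

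Let $\g$ be the Lie subalgebra of $\Q[\Sigma_7]$ generated by the transpositions. The only self-conjugate partition of $7$ is a hook. Let $\Lambda$ contain one partition from each conjugate pair of non-hook partitions of $7$. Then Marin's theorem~\cite[Th\'eor\`eme~A]{Marin} states that the natural map
\begin{equation}\label{eq:marin}
[\g,\g]\longrightarrow\mathfrak{sl}(S^{(6,1)})\times\prod_{\lambda\in\Lambda}\mathfrak{sl}(S^\lambda)
\end{equation}
is an isomorphism.

\begin{lemma}\label{lem:symbol}
There is an integer $r_0$ with the following property. If $y\in\Q[\Sigma_7]$ satisfies $\varepsilon(y)=y$ and $y^*=-y$, and acts by zero on $S^\lambda$ for every hook $\lambda$, then a positive integer multiple of $y$ is the symbol in order $r_0$ of a braid in $B_7$.
\end{lemma}

\begin{proof}
As $y^*=-y$, the element $y$ has trace zero on every module. By~\eqref{eq:marin}, some $x\in[\g,\g]$ acts by zero on $S^{(6,1)}$ and like $y$ on $S^\lambda$ for all $\lambda\in\Lambda$.

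The hook modules are the exterior powers of $S^{(6,1)}$. A transposition is a reflection of $S^{(6,1)}$, so its action on the $p$-th exterior power is its action as a derivation, minus $p-1$. Thus $[\g,\g]$ acts there through the derivation action, and $x$ acts by zero on every hook. The equation $\varepsilon(x^*)=-x$ holds for transpositions and is preserved by brackets. It also holds for $y$. Hence $x-y$ vanishes on the conjugates of the partitions of $\Lambda$ as well, and $y=x\in\g$.

Let $\g_r$ be the span of the iterated brackets $[\tau_1,[\tau_2,\dots,\tau_r]]$ of $r$ transpositions. It is supported on permutations of sign $(-1)^r$, so $y\in\g_2+\g_4+\cdots$. For a transposition $\tau$ and any $x$, we have $[\tau,[\tau,[\tau,x]]]=4[\tau,x]$. Therefore $\g_2\subseteq\g_4\subseteq\cdots$, and this chain stabilizes at some $\g_{r_0}$. By the rules above, the symbols in order $r_0$ form an additive group that contains the brackets spanning $\g_{r_0}$.
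\end{proof}

\begin{lemma}\label{lem:knot}
Given an expression $f$ of size $s$ over $\Sigma_n$, $n\ge2$, one can construct in time $\poly(n,s)$ a braid with at most $n+6$ strands, whose closure is a knot $K$, such that $f[1]$ can be computed from $P(K)$ in time $\poly(n,s)$.
\end{lemma}

\begin{proof}
Adding a strand if necessary, assume that $n$ is odd. We work in $\Sigma_5\times\Sigma_n\subset\Sigma_{n+5}$, with $\Sigma_n$ acting on the last $n$ strands. The cycles $\gamma_1=s_1\cdots s_4$ and $\gamma_2=s_6\cdots s_{n+4}$ are even.

\smallskip\noindent\emph{Matrix units on five strands.}
The rational module $S^{(3,2)}$ has dimension $5$, and its character vanishes on $5$-cycles. It thus restricts to the regular representation of the group generated by $\gamma_1$. Choose $v_1$ such that $v_1,\gamma_1v_1,\gamma_1^{-1}v_1$ are independent. Choose $v_3$ orthogonal to $v_1$ and $\gamma_1^{-1}v_1$ but not to $\gamma_1v_1$, and $v_2\neq0$ orthogonal to $v_1$ and $v_3$. Let $E_{ij}\in\End(S^{(3,2)})\subset\Q[\Sigma_5]$ send $v_j$ to $v_i$ and vanish on $v_j^\perp$. These elements multiply as matrix units, and $E_{ij}^*$ is a multiple of $E_{ji}$. By~\eqref{eq:fourier}, $E_{13}[w]$ is a fixed non-zero multiple of the scalar product of $v_3$ and $w^{-1}v_1$. Therefore
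\begin{equation}\label{eq:E13}
E_{13}[\gamma_1]=0,\qquad E_{13}[\gamma_1^{-1}]\ne0 .
\end{equation}

For $i\ne j$ and $g\in\Q[\Sigma_n]$, put
\[
y_{ij}(g)=(\id+\varepsilon)\big(E_{ij}g-(E_{ij}g)^*\big).
\]
This is linear in $g$. For $\{i,j,l\}=\{1,2,3\}$, we claim that
\begin{equation}\label{eq:steinberg}
[y_{il}(g),y_{lj}(g')]=y_{ij}(gg').
\end{equation}
Let $A=E_{il}g$ and $A'=E_{lj}g'$. Of the eight products in $[A-A^*,A'-A'^*]$, only $AA'$ and $-A'^*A^*$ can be non-zero, so this bracket is $AA'-(AA')^*$. Moreover, $\varepsilon$ sends $\End(S^{(3,2)})\otimes\Q[\Sigma_n]$ to $\End(S^{(2,2,1)})\otimes\Q[\Sigma_n]$, and these two algebras annihilate each other. This proves~\eqref{eq:steinberg}.

The twelve elements $y_{ij}(1)$ and $y_{ij}(s_6)$ of $\Q[\Sigma_7]$ satisfy the hypotheses of Lemma~\ref{lem:symbol}, since a hook restricts to a sum of hooks. So for some integer $\kappa\ge1$, their multiples by $\kappa$ are the symbols in order $r_0$ of twelve braids, which do not depend on the input. Taking conjugates and inverses, we obtain a braid with $O(n)$ crossings and symbol $\kappa\,y_{ij}(g)$ in order $r_0$, whenever $g$ is $0$, $\pm1$ or a generator of $\Sigma_n$. We call these values of $g$ \emph{atoms}.

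\smallskip\noindent\emph{Balancing the expression.}
Clear the denominators of $f$, which multiplies it by a known integer, and write the integer constants in terms of $\pm1$ by Horner's rule. The size remains polynomial, and all leaves are atoms. Brent's balancing~\cite{Brent} makes the depth $D=O(\log s)$. It does not need commutativity: if $g$ is a subexpression with between one and two thirds of the leaves, then $f=f_1gf_2+f_3$, where each $f_i$ has at most about two thirds of the leaves, and one recurses. Padding with $0$ and $1$, we may assume that every gate has the form $g_1g_2+g_3g_4$ and that all leaves are at depth $D$.

By induction on $d$, for each subexpression $g$ of height $d$ and all $i\ne j$, we obtain a braid with $O(8^dn)$ crossings and symbol $\kappa^{2^d}y_{ij}(g)$ in order $2^dr_0$. Indeed, by~\eqref{eq:steinberg}, each gate is realized by a product of two commutators.

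\smallskip\noindent\emph{Reading the coefficient.}
We apply this construction to $f\gamma_2^{-1}$ in place of $f$. It gives a pure braid $b$ of polynomial length with symbol $\kappa'y$ in order $r$, where $y=y_{13}(f\gamma_2^{-1})$ and $\kappa',r$ are known positive integers. Let
\[
b'=(\sigma_1\cdots\sigma_4)(\sigma_6\cdots\sigma_{n+4})\,\sigma_5 .
\]
Its permutation $\gamma_1\gamma_2s_5$ is an $(n+5)$-cycle, so the closure $K$ of $bb'$ is a knot. Also $\tr(\psi(b'))=\zeta^{n+4}$. For $w\in\Sigma_5\times\Sigma_n$ we have $\cyc(ws_5)=\cyc(w)-1$. Therefore
\[
\tr(\psi(bb'))\equiv\zeta^{n+4}+z^r\kappa'\sum_{w\in\Sigma_5\times\Sigma_n}y[w]\,\zeta^{\,n+6-\cyc(w\gamma_1\gamma_2)}\pmod{z^{r+1}} .
\]
Only $w=\gamma_1^{-1}\gamma_2^{-1}$ contributes to the coefficient of $z^r\zeta$. This permutation is even, so by~\eqref{eq:E13} the coefficient is $2\kappa'E_{13}[\gamma_1^{-1}]\,f[1]$. This is a known non-zero multiple of $f[1]$, and it is recovered from $P(K)$ by~\eqref{eq:markov}.
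\end{proof}

\subsection{Storing digits in tableaux}

In the rest of this section $q=1$.

\begin{definition}
A \emph{register} of \emph{cost} $s$ over $\Sigma_n$ is a set $\cT$ of standard tableaux of one shape $\lambda\vdash n$, identified with a product $\prod_{i=1}^r\{0,\dots,R_i-1\}$ where $r,R_i\le s$, together with expressions of size at most $s$ for the following elements:
\begin{itemize}
\item an element $\Pi$ that fixes $v_\tb$ for $\tb\in\cT$ and kills $v_\tb$ for every other tableau, of any shape;
\item for each $i$ and $0\le x,x'<R_i$, an element $e^i_{x',x}$ that acts on $v_\tb$, for $\tb\in\cT$, by changing the $i$-th digit of $\tb$ to $x'$ if it equals $x$, and by zero otherwise.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:register}
For all large $n$, there are registers over $\Sigma_n$ with
\begin{enumerate}[(a)]
\item $2\log|\cT|\ge\log n!-O(n\log\log n)$, with cost and construction time $\poly(n)$;
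\item $2\log|\cT|\ge\log n!-O(n^{3/4})$ and $\lceil n^{1/4}\rceil$ digits, with cost and construction time $2^{O(n^{3/4}\log n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an expression acts diagonally on all the $v_\tb$, with integer eigenvalues in $[-2n,2n]$. By Lagrange interpolation, we can apply to it any function whose values are rationals with $O(\log n)$ bits. This multiplies the size by $\poly(n)$. Starting from the $X_j$, we obtain polynomial-size expressions for the projectors onto the conditions $c_j=c$ and $c_j<c_l$, and for their negations and conjunctions. Summing such projectors and interpolating once more, we can test how many of these conditions hold. In particular, by counting the boxes of each content, we can test whether $\tb$ passes through a given partition. This provides $\Pi$ in both constructions.

Similarly, with $\rho=X_{j+1}-X_j$, the element $s_j\phi_1(\rho)-\phi_2(\rho)$ has a polynomial-size expression, where $\phi_1(\rho)=\rho/(\rho+1)$ and $\phi_2(\rho)=1/(\rho+1)$ for $|\rho|\ge2$, and both vanish otherwise. By~\eqref{eq:semi}, it sends $v_\tb$ to $v_{s_j\tb}$ whenever $s_j\tb$ is standard. We call it a \emph{swap}.

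\smallskip
(a) Let $t=\lfloor\sqrt{n/\log n}\rfloor$. Let $\lambda^0$ be the staircase $(t-1,\dots,1,0)$, with fewer than $t$ boxes added to its first row so that $t$ divides $n-|\lambda^0|$. Obtain $\lambda^i$ from $\lambda^{i-1}$ by adding a box to each of the $t$ rows, until the size is $n$. Let $\cT$ consist of the tableaux that begin with one fixed tableau of shape $\lambda^0$ and pass through all the $\lambda^i$. The rows have distinct lengths, so the $t$ boxes of each segment can be added in any order. Hence
\[
\log|\cT|=\frac{n-O(t^2)}{t}\,\log t!=\tfrac12\log n!-O(n\log\log n).
\]

We encode the order of each segment by a Lehmer code. Number the contents of the segment $c_1,\dots,c_t$, in the order of addition. Its $j$-th digit is $\#\{l<j:c_l<c_j\}\in\{0,\dots,j-1\}$. To raise this digit by one, exchange the positions $j$ and $l$, where $c_l$ is the smallest of $c_1,\dots,c_{j-1}$ that exceeds $c_j$. This preserves the relative order of the first $j-1$ contents and the set of the first $j$, so no other digit changes. The exchange is a product of fewer than $2t$ swaps, and the condition defining $l$ has a polynomial-size projector. Summing over $l$ gives a polynomial-size expression that raises the digit. Lowering is symmetric. We obtain $e^i_{x',x}$ by testing that the digit is $x$, then raising or lowering it $|x'-x|$ times.

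\smallskip
(b) Let $r=\lceil n^{1/4}\rceil$. There are $2^{O(r\sqrt n)}$ chains $\emptyset=\lambda^0\subset\dots\subset\lambda^r$ with $|\lambda^i|=\lfloor in/r\rfloor$, and there are $\sum_\lambda d_\lambda\ge\sqrt{n!}$ standard tableaux with $n$ boxes. So for some chain, the set $\cT$ of tableaux passing through it has size at least $\sqrt{n!}\,2^{-O(n^{3/4})}$. The $i$-th digit is the order in which the boxes of $\lambda^i/\lambda^{i-1}$ are added. It takes at most $\lceil n/r\rceil!=2^{O(n^{3/4}\log n)}$ values, and exhaustive search finds the best chain within the stated time.

Two admissible orders $x,x'$ are linear extensions of the same poset. Bubble sort takes $x$ to $x'$ by at most $n^2$ exchanges of adjacent incomparable boxes. We obtain $e^i_{x',x}$ by testing that the segment has the contents of $x$, then applying these swaps.
\end{proof}

\subsection{Counting assignments with a trace}

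Let $\varphi$ be a Boolean formula in $\nu\le|\varphi|$ variables. Barrington's theorem~\cite{Barrington} produces in polynomial time a program with $L=\poly(|\varphi|)$ instructions, $L\ge1$. Instruction $j$ reads one variable and, according to its value, selects a $5\times5$ permutation matrix $A_j$. The product $A_L\cdots A_1$ is the identity if $\varphi$ is true, and a $5$-cycle otherwise. Its trace is accordingly $5$ or $0$.

\begin{lemma}\label{lem:count}
Consider a register of cost $s$ over $\Sigma_n$ with $R_1\ge5$ and
\begin{equation}\label{eq:capacity}
\nu\le2\sum_{i=2}^r\log\frac{R_i}{2L+2}.
\end{equation}
In time $\poly(n,s,|\varphi|)$, one can construct an expression $f$ over $\Sigma_n$ and, given $f[1]$, count the satisfying assignments of $\varphi$.
\end{lemma}

\begin{proof}
For $i\ge2$, let $M_i$ be the largest power of two with $(L+1)(M_i-1)<R_i$. Then $M_i>R_i/(2L+2)$. After adding unused variables, which multiplies the count by a known power of two, we may assume that $\nu=2\sum_{i\ge2}\log M_i$. Allot $2\log M_i$ variables to the digit $i$, and encode their values by a pair $(x,y)\in\{0,\dots,M_i-1\}^2$.

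The idea is to let the digit run through the progression $x,x+y,\dots,x+Ly$. A single value does not determine $(x,y)$, but each transition does. Put $u=2^{\nu+3}$ and, for $1\le j\le L$,
\[
U_j=\prod_{i=2}^r\ \sum_{0\le x,y<M_i}u^{y^2}\,e^i_{x+jy,\;x+(j-1)y}\,A_{j,i}(x,y),
\qquad
U_0=\prod_{i=2}^r\ \sum_{0\le x,y<M_i}u^{-Ly^2}\,e^i_{x,\;x+Ly}.
\]
If instruction $j$ reads a variable allotted to $i$, then $A_{j,i}(x,y)$ is the matrix that it selects, written as a sum of five elements $e^1_{l',l}$ with $l,l'<5$. Otherwise $A_{j,i}(x,y)=1$. The expression $f=U_0U_L\cdots U_1\Pi$ has polynomial size. By~\eqref{eq:fourier}, $n!\,f[1]/d_\lambda$ is the trace $\Theta$ of $U_0U_L\cdots U_1$ on the span of $\cT$, which is the tensor product of the spaces $\Q^{R_i}$.

Expand $\Theta$. A term chooses, for each digit $i\ge2$, pairs $(x_j,y_j)$ for $0\le j\le L$. The product of the matrix units of this digit has trace $1$ if
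\[
x_1=x_0,\qquad x_{j+1}+jy_{j+1}=x_j+jy_j\quad(1\le j<L),\qquad x_L+Ly_L=x_0+Ly_0,
\]
and trace $0$ otherwise. In the first case the digit moves from $x_0$ to $x_0+Ly_0$ by steps $y_1,\dots,y_L$, so $\sum_{j\ge1}y_j=Ly_0$. It then contributes to the exponent of $u$ the integer
\[
\sum_{j=1}^Ly_j^2-Ly_0^2=\sum_{j=1}^L(y_j-y_0)^2\ \ge\ 0 .
\]
This vanishes exactly when all the $y_j$ are equal, and then all the $x_j$ are equal too.

So $\Theta$ is an integer, and its terms of exponent zero correspond bijectively to the assignments of $\varphi$. Each of them contributes the trace of $A_L\cdots A_1$. Modulo $u$, the trace $\Theta$ is thus five times the number of satisfying assignments. As $u>5\cdot2^\nu$, it determines this number.
\end{proof}

\subsection{Complexity of the reduction}

\begin{theorem}\label{thm:reduction}
Counting the satisfying assignments of a formula $\varphi$ in $\nu$ variables reduces to computing the HOMFLY-PT polynomial of one knot, given as a closed $n$-braid, in either of two ways.
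\begin{enumerate}[(a)]
\item For any fixed $\eta>0$: in time $\poly(|\varphi|)$, with $n!\le2^{(1+\eta)\nu}\poly(|\varphi|)$.
\item If $|\varphi|\le\poly(\nu)$: in time $2^{O(n^{3/4}\log n)}$, with $\nu\le\log n!\le\nu+O(n^{3/4}\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:knot} and~\ref{lem:count}, it suffices to find a suitable register. The at most six extra strands multiply $n!$ by $\poly(n)$, which both bounds absorb.

(a) Fix an integer $C\ge2$ with $(1-1/C)^{-1}<1+\eta$, and let $J=(2L+2)^C$. Take the register of Lemma~\ref{lem:register}(a), for the least $n$ such that
\[
2\,(1-1/C)\big(\log|\cT|-\log(nJ^2)\big)\ge\nu .
\]
Since $2\log|\cT|=(1-o(1))\log n!$, we have $\log n!\le(1+\eta)\nu+O(\log J)$. Digits can be merged by multiplying their matrix units. Merge them greedily into digits with between $J$ and $nJ$ values, and merge what is left into the first one. The cost is now $\poly(n,J)$, and $5\le R_1\le nJ^2$. For $i\ge2$, we have $\log(R_i/(2L+2))\ge(1-1/C)\log R_i$. So~\eqref{eq:capacity} holds.

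(b) Take the least $n$ with $\log n!-C'n^{3/4}\log n\ge\nu$, for a large constant $C'$. Then $n=\Theta(\nu/\log\nu)$ and $\log L=O(\log n)$. Use the register of Lemma~\ref{lem:register}(b), with its largest digit first, so that $R_1\ge5$. The right side of~\eqref{eq:capacity} is at least
\[
2\log|\cT|-2\log R_1-2r\log(2L+2)\ge\log n!-O(n^{3/4}\log n).
\]
This is at least $\nu$ when $C'$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The number of crossings of the knot is bounded by the time of the reduction.

(i) Apply Theorem~\ref{thm:reduction}(a) with $\eta=\epsilon$. The total time is $2^{(1-\epsilon^2)\nu}\poly(|\varphi|)$.

(ii) Theorem~\ref{thm:reduction}(b) gives total time $2^{\nu-n^c+O(n^{3/4}\log n)}$, with $n=\Theta(\nu/\log\nu)$. As $c>3/4$, this is $O(2^{\nu-\nu^{3/4}})$. By~\cite{AHVW}, if for every constant $d$ the satisfiability of formulas of size $\nu^d$ can be decided in time $O(2^\nu/\nu^d)$, then $\mathbf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathbf{NC}^1$.

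(iii) Theorem~\ref{thm:reduction}(a) with $\eta=1$ gives total time $2^{o(\nu)}\poly(|\varphi|)$. The existence of an $l$-clique in a graph with $M$ vertices is expressed by a formula of size $\poly(M)$ in $l\lceil\log M\rceil$ variables. Now $2^{o(l\log M)}$ is at most $M$ times a computable function of $l$. So the $\mathbf{W[1]}$-complete clique problem is fixed-parameter tractable.

Finally, by Lemma~\ref{lem:brick}, an algorithm for tree decompositions with one of the three running times gives an algorithm for braids with a running time of the same form.
\end{proof}

\appendix
\section{Basic facts about decompositions}\label{app}

The first half of the next proof is a congestion argument of the kind used by Harvey and Wood~\cite{HW}. The second half adapts to loads the exchange argument of Seymour and Thomas~\cite{ST}.

\begin{proof}[Proof of Lemma~\ref{lem:carving}]
\emph{A carving with small loads.}
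For each edge $e$ of $G$, attach to the tree a new leaf $\ell_e$ whose bag consists of the two ends of $e$. Duplicate nodes until all degrees are at most $3$. For a vertex $x$ of $G$, the four leaves $\ell_e$ with $e\ni x$ span a subtree whose bags all contain $x$. This subtree has two branch nodes, and any tree edge between them separates the four leaves into two pairs. Subdivide such an edge by a new node $n_x$, whose bag is the intersection of the two adjacent bags, and attach to $n_x$ a leaf labelled $x$. Do this for all vertices in turn.

For an edge $e=xy$, the path between the leaves $x$ and $y$ is covered by the paths from $x$ to $\ell_e$ and from $y$ to $\ell_e$. An inner node lies on one of the four paths starting at $x$ only if its bag contains $x$. Unless the node is $n_x$, it lies on at most two of them. So at most $2(k+1)+2$ edges of $G$ are routed through any inner node. Repeatedly deleting unlabelled leaves and suppressing nodes of degree $2$ gives a carving with loads at most $2k+4$.

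\smallskip\noindent\emph{Making the sides connected.}
Call two sets of vertices \emph{adjacent} if an edge of $G$ joins them. A \emph{defect} is a pair of non-adjacent parts at an inner node. Its \emph{weight} is the size of the third part, minus one. Weights are positive because $G$ has no cut vertex, and their total is polynomial in the size of $G$.

Take a defect $\{A_1,A_2\}$ of least weight, with third part $B$, and put $A=A_1\cup A_2$. As $|B|\ge2$, the neighbouring node towards $B$ is an inner node, with parts $A,B_1,B_2$. By minimality, $A$ is adjacent to both $B_1$ and $B_2$. As $G$ is connected, both $A_1$ and $A_2$ are adjacent to $B$. After renumbering, $A_1$ is therefore adjacent to $B_1$, and $A_2$ to $B_2$.

Rearrange these two nodes so that their parts become $(A_1,B_1,A_2\cup B_2)$ and $(A_2,B_2,A_1\cup B_1)$. The other nodes keep their parts. No edge joins $A_1$ to $A_2$, so the old load of $(A,B_1,B_2)$ counted every edge between two of the four sets. The new loads are thus no larger than it.

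The possible defects at the new nodes are of two kinds, where $\{i,j\}=\{1,2\}$. The pairs $\{A_i,A_j\cup B_j\}$ have total weight at most $|B|-2$, and they replace a defect of weight $|B|-1$. The pairs $\{B_i,A_j\cup B_j\}$ have total weight at most $|A|-2$. They can be defects only if $\{B_1,B_2\}$ was one, of weight $|A|-1$. So the total weight decreases, and after polynomially many steps no defect remains. Every side is then a single vertex or the union of two smaller adjacent sides, and is connected by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:brick}]
Replace each letter $\sigma_i^{\pm1}$ by $(\beta_1\beta_3\beta_5\cdots)(\beta_2\beta_4\beta_6\cdots)$, where $\beta_i=\sigma_i^{\pm1}$ and $\beta_j=\sigma_j\sigma_j^{-1}$ for $j\ne i$, $1\le j<n$. This does not change the braid. Order the crossings as in the new word. Let the $l$-th bag consist of the $l$-th crossing and of the earlier crossings that have a neighbour of index at least $l$. These bags form a tree decomposition along a path.

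An earlier crossing in the bag is either the first or the most recent crossing at one of the $n$ strand positions. Because the layers alternate, all but $O(1)$ crossings of each kind have that role at both of their positions. The exceptions are at positions $1$ and $n$, and at the end of the current incomplete layer. So there are at most $n/2+O(1)$ crossings of each kind, and the width is at most $n+O(1)$.
\end{proof}

\end{document}
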